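\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{The threshold of boundary driven instability for the unforced Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two dimensional Couette flow in a periodic channel with no-slip walls and no external force. For perturbations in $H^s$, $s\ge10$, and on bounded time intervals, we prove that the threshold of boundary driven instability is $\nu^{1/2}|\log\nu|$, up to multiplicative constants. Below this size the linear boundary layer estimates hold. At this size some smooth data create a vorticity which is much larger than that of the Prandtl layer. We also prove the spectral claim which Bian, Grenier, Masmoudi and Zhao had checked numerically.
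\end{abstract}

\maketitle

\section{Introduction}

We consider the Couette flow $U_s=(y,0)$ in $\Omega=(\R/2\pi\Z)\times(0,2)$. This is the usual periodic channel, seen from its lower wall. If $U_s+v$ solves the unforced Navier-Stokes equations, then
\beq\label{NS}
\pa_tv+y\pa_xv+v_2e_1+v\cdot\nabla v+\nabla p=\nu\Delta v,\qquad \nabla\cdot v=0,
\eeq
with $v=0$ at $y=0,2$ and $v(0)=v_0$. A vector field is called \emph{admissible} if it is divergence free and vanishes on the walls.

As $\nu\to0$, a smooth perturbation creates Prandtl layers of width $\nu^{1/2}$, and linear theory predicts
\beq\label{lin}
\|\nabla v(t)\|_{L^\infty}\le C\nu^{-1/2}\|v_0\|_{H^s}.
\eeq
Bian, Grenier, Masmoudi and Zhao \cite{BGMZ} proved a bound of this type on bounded time intervals for data of size $\nu^\beta$, $\beta>1/2$. For $\beta<1/2$ they constructed solutions with data of size $\nu^\beta$ and vorticity much larger than $\nu^{\beta-1/2}$. That construction has two restrictions. It uses an external force of size $\nu^N$, and it assumes a spectral claim for which only numerical evidence is given. We remove both restrictions at the threshold, and we determine the size of the threshold.

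We begin with the claim. Given $G(t)$ with $G(0)=0$, let $b$ be the bounded solution of
\beq\label{heat}
\pa_tb=\pa_Y^2b\quad(Y>0),\qquad b(0,Y)=0,\qquad b(t,0)=G(t).
\eeq
We call $G(t)-b(t,Y)$ the \emph{profile generated by $G$}. The Rayleigh operator of a profile $W$ is $W-W''(\pa_Y^2-\alpha^2)^{-1}$, with the Dirichlet condition.

\begin{theorem}\label{th1}
Let $G$ be smooth, with $G(0)=0$. Assume that $G'\ge0$ on $[0,t_c]$, that $G(t_c)>0$, and that $G'<0$ on some interval $(t_c,t_c')$. Then for $t>t_c$ close to $t_c$ there is $\alpha_s(t)>0$ such that the Rayleigh operator of the profile generated by $G$ has a non-real eigenvalue if and only if $0<|\alpha|<\alpha_s(t)$. In particular the claim of \cite{BGMZ} is true.
\end{theorem}

Thus the forced instability theorem of \cite{BGMZ} holds without its spectral assumption, for every $\beta<1/2$. Our main result needs no force.

\begin{theorem}\label{th2}
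For every $s\ge0$ there exist $C_0,T_0,a>0$ with the following property. For every small enough $\nu$ there is an admissible $v_0\in C_c^\infty(\Omega)$ such that
$$
\|v_0\|_{H^s}\le C_0\,\nu^{1/2}|\log\nu|,
$$
and such that the solution of \eqref{NS} satisfies
$$
\sup_{0\le t\le T_0}\|\nabla\times v(t)\|_{L^\infty}\ge|\log\nu|^{1+a}.
$$
\end{theorem}

These data are smaller than $\nu^\beta$ for every $\beta<1/2$, and they violate \eqref{lin} by an unbounded factor. The logarithm cannot be removed.

\begin{theorem}\label{th3}
There exist $c_1,C_1>0$ with the following property. Let $T>0$, let $\nu\le\nu_0(T)$, and let $v_0$ be admissible with $\|v_0\|_{H^{10}}\le c_1\nu^{1/2}|\log\nu|$. Then, for $0\le t\le T$,
$$
\|v(t)\|_{L^\infty}+\nu^{1/2}\|\nabla v(t)\|_{L^\infty}\le C_1\|v_0\|_{H^{10}}.
$$
\end{theorem}

Fix $s\ge10$, $C\ge C_1$ and $T\ge T_0$. By these two theorems, for small $\nu$, the largest ball of admissible data in $H^s$ on which \eqref{lin} holds up to time $T$ has a radius between $c_1\nu^{1/2}|\log\nu|$ and $C_0\nu^{1/2}|\log\nu|$.

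Let us describe the mechanism. A perturbation of size $\eps$ creates a layer whose Reynolds number is $R\sim\eps\nu^{-1/2}$. This layer can amplify waves of length $\nu^{1/2}$ by a factor $e^{cR}$. In $H^s$ data such waves have a size which is a power of $\nu$, so one needs $R\gtrsim|\log\nu|$.

The main difficulty is that the layer is stable at first. A force can inject the unstable wave at the right time, but an initial datum has to survive until then. We store the wave outside the layer, where it is carried by the Couette flow. We choose its distance to the wall so that its Doppler shift matches the frequency of the unstable mode when this mode appears. It then excites the mode through the potential flow that it induces. Finally, the growing mode exerts a pressure on the wall, and this pressure is incompatible with the no-slip condition unless the vorticity becomes large.

We now discuss earlier work. With no-slip walls, Chen, Li, Wei and Zhang \cite{CLWZ} proved stability for all times when $\|v_0\|_{H^2}\le c\nu^{1/2}$; see \cite{LSZ} for monotone shear flows. With Navier or Robin conditions, stability holds up to size $\nu^{1/3}$ \cite{WZ,HNZ}. The idea that the Rayleigh instability of the layer governs the no-slip threshold is due to \cite{BGMZ}. It builds on the work of Grenier \cite{G}, see also \cite{GN,BG}. The difficulty of passing from a stable to an unstable profile without a force is pointed out, in a setting without boundary, by Li and Zhao \cite{LZ}.

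Several of our tools are classical. The instability of profiles with an inflection point goes back to Tollmien \cite{T}, and existence theorems of the type of Lemma \ref{Ray} are in \cite{G,Lin}. We give a proof because we also need uniqueness and simplicity on the half line. The excitation of a layer by outer disturbances is known in physics as receptivity \cite{Go}. We also use Lyapunov's quadratic forms, and analytic weights which decrease in time, as in \cite{SC,GN}.

\begin{remark}
Theorem \ref{th3} concerns bounded time intervals, and we do not extend the long time result of \cite{CLWZ}. The unforced solutions of Theorem \ref{th2} are constructed at the threshold size only, not at size exactly $\nu^\beta$. The exponent $a$ is small and not optimized. The infinite strip is not treated.
\end{remark}

\section{Proof of Theorem \ref{th1}}

\subsection{Preliminaries}

Throughout the paper $\nabla^\perp=(\pa_y,-\pa_x)$, and $\chi$ is a smooth function on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For $\xi\neq0$ let $\Delta_\xi=\pa_Y^2-\xi^2$. We equip $H=H_0^1(\R_+)$ with the product $\la\psi,\theta\ra_\xi=\int(\psi'\bar\theta'+\xi^2\psi\bar\theta)$.

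Let $V$ be a real profile whose derivatives decay exponentially. The linearized Euler equation $\pa_\tau\Delta_\xi\psi+i\xi(V\Delta_\xi\psi-V''\psi)=0$ reads $\pa_\tau\psi=A\psi$, where $A=A_{V,\xi}$ is given by
\beq\label{A}
\la A\psi,\theta\ra_\xi=-i\xi\int V(\psi'\bar\theta'+\xi^2\psi\bar\theta)+i\xi\int V'\psi\bar\theta'.
\eeq
Thus $A$ is the sum of a bounded skew-adjoint operator and a compact one. It depends continuously on $V\in W^{1,\infty}$ and on $\xi\ne0$. By Hardy's inequality,
\beq\label{Hardy}
|2\Re\la A\psi,\psi\ra_\xi|\le\min\big(\|V'\|_\infty,\,4|\xi|\,\|YV'\|_\infty\big)\|\psi\|_\xi^2.
\eeq
Off the imaginary axis, the spectrum of $A$ consists of isolated eigenvalues $\lambda=-i\xi c$, where
\beq\label{Rayeq}
(V-c)\Delta_\xi\varphi=V''\varphi,\qquad 0\ne\varphi\in H.
\eeq
The speeds $c$ come in conjugate pairs. They are the non-real eigenvalues of the Rayleigh operator. Standard ODE theory gives $\varphi'(0)\ne0$ and $\lim_{Y\to\infty}e^{|\xi|Y}\varphi\ne0$. The adjoint eigenfunction is $\theta^*=\overline{\varphi/(V-c)}$. Hence $\lambda$ is algebraically simple if and only if $\int V''\varphi^2/(V-c)^2\ne0$.

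\subsection{Profiles with one inflection point}

\begin{lemma}\label{Ray}
Assume that $W'>0$, and that $(Y_s-Y)W''(Y)>0$ for $Y\neq Y_s$, where $Y_s>0$. Let $Z=W-W(Y_s)$ and $K=-W''/Z$. The Dirichlet operator $\mathcal H=-\pa_Y^2-K$ has exactly one negative eigenvalue $-\alpha_s^2$. If $\alpha\ge\alpha_s$, then $A_{W,\alpha}$ has no unstable eigenvalue. If $0<\alpha<\alpha_s$, it has exactly one, which is simple, and
\beq\label{cs}
|c-W(Y_s)|^2\le\|W-c\|_\infty^2\,(\alpha_s^2/\alpha^2-1).
\eeq
\end{lemma}

\begin{proof}
The function $Z$ solves $\mathcal HZ=0$ and has a constant sign on each side of $Y_s$. Hence the quadratic form of $\mathcal H$ is nonnegative on $\{\varphi(Y_s)=0\}$, and there is at most one negative eigenvalue. Let $\varphi_0$ be a test function with $\varphi_0(Y_s)=1$. On $Z1_{Y>Y_s}\chi(Y/n)+\epsilon\varphi_0$ the form equals $O(1/n)-2\epsilon W'(Y_s)+O(\epsilon^2)$. So there is one negative eigenvalue. Let $e$ be its real normalized eigenfunction.

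We shift $c$ by $W(Y_s)$ and write $(\cdot,\cdot)$ for the $L^2$ product. Then \eqref{Rayeq} reads $(\mathcal H+\alpha^2)\varphi=cK\varphi/(Z-c)$. We multiply by $\bar\varphi$. The imaginary part gives $\int KZ|\varphi|^2/|Z-c|^2=0$, and the real part then gives
$$
((\mathcal H+\alpha^2)\varphi,\varphi)=-|c|^2\int\frac{K|\varphi|^2}{|Z-c|^2}<0.
$$
This forces $\alpha<\alpha_s$ and $\alpha^2\|\varphi\|_{L^2}^2\le\int K|\varphi|^2$, and \eqref{cs} follows.

Let now $\alpha<\alpha_s$ and $\mathcal H_+=\mathcal H+\alpha^2+\alpha_s^2(\cdot,e)e\ge\alpha^2$. For $\Im c>0$ we define $\varphi_c\in H$ and $f(c)$ by
$$
\mathcal H_+\varphi_c-\frac{cK}{Z-c}\varphi_c=e,\qquad f(c)=\alpha_s^2\,c\,(\varphi_c,e).
$$
After division by $c$, the imaginary part of this problem is coercive, so $\varphi_c$ exists. Moreover
\beq\label{Imf}
\Im f(c)=\alpha_s^2\,\Im c\,\Big((\mathcal H_+\varphi_c,\varphi_c)+|c|^2\int\frac{K|\varphi_c|^2}{|Z-c|^2}\Big).
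\eeq
Thus $f$ is a holomorphic self-map of the upper half plane, and its fixed points are exactly the unstable speeds. Since $\mathcal H+\alpha^2+K>0$, we have
$$
\lim_{y\to\infty}\frac{f(iy)}{iy}=\alpha_s^2\big((\mathcal H_++K)^{-1}e,e\big)<1.
$$
In particular $f$ is not the identity. By Schwarz's lemma it has at most one fixed point, and there $f'(c)\ne1$. At such a point $f'(c)=1-\alpha_s^2c\int W''\varphi_c^2/(Z-c)^2$. So the eigenvalue is simple.

Suppose that there is no fixed point. By Wolff's lemma \cite[Chapter 5]{Sh}, $f$ maps into themselves all the horodiscs at some point $c_*\in\R\cup\{\infty\}$. The limit above excludes $c_*=\infty$. Hence $|f(c_*+iy)-c_*|\le y$ for $y>0$, and at $c=c_*+iy$ the bracket in \eqref{Imf} is at most $\alpha_s^{-2}$. Let $\varphi$ be a weak limit of $\varphi_c$ as $y\to0$.

If $c_*=0$, then $cK^{1/2}\varphi_c/(Z-c)$ is bounded in $L^2$ and tends to $0$ almost everywhere. Thus $\mathcal H_+\varphi=e$, that is $\varphi=e/\alpha^2$. Then $(\mathcal H_+\varphi,\varphi)=\alpha^{-2}>\alpha_s^{-2}$, a contradiction.

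If $c_*\ne0$, then $\alpha_s^2(\varphi,e)=1$ and $\int K|\varphi|^2/(Z-c_*)^2<\infty$. Moreover $-\varphi''+\alpha^2\varphi+W''\varphi/(Z-c_*)=0$. The integral bound shows that $\varphi$ vanishes at the zero of $Z-c_*$, if there is one. On the complementary intervals, $|Z-c_*|$ is a positive solution of the same equation with $\alpha=0$. Hence $\int(|\varphi'|^2+W''|\varphi|^2/(Z-c_*))\ge0$. Testing the equation with $\varphi$ gives $\varphi=0$, again a contradiction.
\end{proof}

\subsection{The profile generated by $G$}

Let $W=G-b$. We have
\beq\label{kern}
W'=\int_0^t\frac{G'(t-r)}{\sqrt{\pi r}}e^{-Y^2/4r}dr,\qquad
W''=-\int_0^t\frac{G'(t-r)\,Y}{\sqrt{4\pi r^3}}e^{-Y^2/4r}dr.
\eeq
Let $t\in(t_c,t_c')$ and $r_0=t-t_c$. The function $-Y^{-1}e^{Y^2/4r_0}W''$ is a positive multiple of
$$
\int_0^tG'(t-r)\,r^{-3/2}\exp\Big(\frac{Y^2}{4r_0}-\frac{Y^2}{4r}\Big)dr.
$$
Since $G'(t-r)$ has the sign of $r-r_0$, this integral has a positive derivative in $Y$, and it tends to $+\infty$. It is negative for small $Y$, because $W''(t,0)=-G'(t)>0$. So $W''$ has exactly one zero $Y_s(t)$, which is simple, and $W''$ changes sign there from $+$ to $-$.

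Next, $W'(t_c,0)>0$, so $W'(t,0)>0$ for $t$ close to $t_c$. As $W'$ first increases and then decreases to $0$, it is positive. Lemma \ref{Ray} now gives the first assertion of Theorem \ref{th1}.

The claim of \cite{BGMZ} states that the Rayleigh operator of $G+b=2G-W$ has a non-real eigenvalue for some $t$ and some $\alpha$, where
$$
G(t)=-\cos t+\frac{\sinh\frac32\cos\frac t2+\sinh\frac12\cos\frac{3t}2}{\sinh\frac32+\sinh\frac12}.
$$
Here $G(0)=G'(0)=0$, and $G''(0)$ has the sign of $3\sinh\frac32-5\sinh\frac12>0$. As $G$ is analytic and periodic, it satisfies our assumptions at its first local maximum. The Rayleigh operator of $2G-W$ is $2G(t)$ minus that of $W$. Theorem \ref{th1} is proved.

\subsection{A reference profile}\label{ref}

From now on $G(t)=t^2(3-2t)$, so that $t_c=1$. For $t\le1$ the profile $W$ is concave, hence stable by Rayleigh's criterion. For $t>1$ close to $1$, the potential $K$ depends smoothly on $t$ in $L^\infty$, and so $\alpha_s(t)$ is smooth. As $t\downarrow1$ we have $Y_s\to0$ and $K\to-W''(1,\cdot)/W(1,\cdot)$. The limiting operator $\mathcal H$ is nonnegative, since $W(1,\cdot)$ is a positive solution. Hence $\alpha_s(t)\to0$.

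We fix a regular value $\alpha>0$ of $\alpha_s$, and we let $t_0$ be the first time at which $\alpha_s=\alpha$. Then $\alpha_s'(t_0)>0$. We fix $t_1\in(t_0,2)$ such that $\alpha<\alpha_s<2\alpha$ on $(t_0,t_1]$. Our reference profile is $V_0=-W$, which is generated by $g_0=-G$. It has the following properties.
\begin{itemize}
\item For $t\le t_0$, $A_{V_0(t),\alpha}$ has no unstable eigenvalue. We then set $\sigma(t)=0$.
\item For $t_0<t\le t_1$, it has exactly one unstable eigenvalue $-i\alpha c(t)$, which is simple. Its real part is denoted by $\sigma(t)$.
\item For $t\le t_1$ and $j\ge2$, $A_{V_0(t),j\alpha}$ has no unstable eigenvalue.
\end{itemize}
By \eqref{cs}, $\sigma$ is continuous and
\beq\label{zeta}
\lim_{t\downarrow t_0}\alpha\big(\Re c(t)-g_0(t)\big)=\zeta_*:=\alpha\big(G(t_0)-W(t_0,Y_s(t_0))\big)>0.
\eeq
The sign of $\zeta_*$ is the reason for taking $V_0=-W$. We set
$$
\Sigma(t)=\int_0^t\sigma,\qquad\Sigma_1=\Sigma(t_1)>0,\qquad d(\xi)=\operatorname{dist}(\xi,\alpha\Z).
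$$

\section{Onset of the boundary layer}

\subsection{An approximate solution}\label{app}

Let $v^\sharp$ be admissible and bounded in $H^{10}$. Let $u^E$ solve the Euler equations linearized at $U_s$, with datum $v^\sharp$. Its mean in $x$ is constant in time. The Fourier modes of its vorticity are $\omega_k(y)e^{-ikyt}$. Its slip velocity $g=u_1^E|_{y=0}$ vanishes at $t=0$, has mean zero, and has Fourier modes
\beq\label{slip}
g_k(t)=-\int_0^2N_k(y)\,\omega_k(y)e^{-ikyt}dy,\qquad N_k(y)=\frac{\sinh k(2-y)}{\sinh2k}.
\eeq
Here $\omega_k$ is the $k$-th mode of $\pa_yv^\sharp_1-\pa_xv^\sharp_2$.

Let $b(t,x,Y)$ solve \eqref{heat} with boundary value $g(t,x)$. We add to $u^E$ the corrector
$$
-\nabla^\perp\Big(\nu^{1/2}\chi(y)\int_0^{y/\sqrt\nu}b\,dY\Big).
$$
We also add the symmetric corrector at $y=2$, built in the frame which moves with that wall. Let $U$ be $\eps$ times the sum. Then $U(t)$ is admissible and $U(0)=\eps v^\sharp$.

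Let $f_U$ be the error made by $U$ in \eqref{NS}, and let $\operatorname{dist}$ be the distance to the walls. For $j\le3$ and $t\le T$,
\beq\label{Ubd}
|\pa_x^jU|+|\pa_x^{j+1}U|+(\operatorname{dist}+\nu^{1/2})|\pa_x^j\pa_yU|\le C_T\eps,\qquad
|\pa_x^jf_U|\le C_T(\eps\nu^{1/2}+\eps^2).
\eeq
Indeed, the heat equation cancels the leading linear terms. Moreover $y\pa_xb=\nu^{1/2}Y\pa_xb$, and all other parts of the corrector carry a factor $\nu^{1/2}$. Finally $U\cdot\nabla U=O(\eps^2)$, because $U_2=O(\eps\operatorname{dist})$.

\subsection{Prescribing the layer}

For the instability we take a large $T$, independent of $\nu$, and we set
$$
h=(\nu T)^{1/2},\qquad(X,Y)=(x,y)/h,\qquad R=\eps T/h,\qquad\gamma=T.
$$
We measure time in units of $T$ and velocities in units of $h/T$, and keep the same letters. Equation \eqref{NS} becomes
\beq\label{NSr}
\pa_tv+\gamma Y\pa_Xv+\gamma v_2e_1+v\cdot\nabla v+\nabla p=\Delta v,\qquad|X|\le\pi/h,\quad0<Y<2/h.
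\eeq
These variables are used until the end of Section \ref{nonlin}. For $t\le2$ and $R\ge1$, \eqref{Ubd} gives
\beq\label{Ubdr}
|U|+(1+\operatorname{dist})|\pa_YU|+h^{-1}|\pa_XU|\lesssim R,\qquad|f_U|\lesssim hR^2.
\eeq

\begin{lemma}\label{design}
Let $\eta_0>0$. For every large enough $T$ there is $v^\sharp=\Re\nabla^\perp(e^{ix}f(y))$, with $f\in C_c^\infty(0,2)$ independent of $\nu$, which has the following property. Let $V(t,Y)$ be the profile generated by the slip velocity at $x=0$. Then, for $t\le2$ and small $\nu$,
\begin{gather}
\|V-V_0\|_{W^{1,\infty}}\le\eta_0,\qquad|\nabla U-R\cos(hX)V_0'\,e_1\otimes e_2|\le\eta_0R,\label{d1}\\
|U-R\cos(hX)V_0e_1|\le\eta_0R+CRh(1+Y),\qquad|U-RVe_1|\le CRh(1+|X|+Y).\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
Take $f(y)=T^{-1}f_0(Ty)$ with $f_0\in C_c^\infty(0,\infty)$. We integrate by parts twice in \eqref{slip}. The slip velocity is $\Re(g_-(t)e^{ix})$, where, in the new time variable,
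$$
g_-(t)=\int f_0(z)\Big(t^2N_1(z/T)+\frac{2it}TN_1'(z/T)\Big)e^{-izt}dz.
$$
As $T\to\infty$, this converges in $C^1[0,2]$ to $t^2\hat f_0(t)$. The functions $\hat f_0$ are dense in $C^1[0,2]$. Indeed, a distribution supported in $[0,2]$ which annihilates them has an entire Fourier transform which vanishes on a half line. So $g_-$ can be made as close as we wish to $g_0=t^2(2t-3)$.

At the upper wall $N_1(y)$ is replaced by $\sinh y/\sinh2$, which is $O(1/T)$ on the support of $f$. The change of frame adds a factor $e^{2iTt}$. So the upper slip velocity $g_+$ satisfies $g_+=O(1/T)$ and $g_+'=O(1)$. We split the first integral in \eqref{kern} at $r=1/T$ and integrate by parts for $r>1/T$. This shows that the shear in the upper layer is $O(T^{-1/2}R)$. The estimates now follow from \eqref{kern} and the definition of $U$.
\end{proof}

Note that $U$ contains only the frequencies $\pm h$ in $X$.

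\section{Viscous linear instability of the layer}

In this section $V$ is a profile generated by a smooth real function $g$, with $g(0)=0$, and $\|V-V_0\|_{W^{1,\infty}}\le\eta_0$ on $[0,t_1]$. The functions $V-g$, $V'$ and $V''$ have Gaussian decay, and $\pa_tV$ and $Y\pa_tV'$ are bounded. We let $R\to\infty$, with $V$ and $\gamma$ fixed.

\subsection{Corrected energies}

A \emph{corrected energy} is a Hermitian form
$$
P_{t,\xi}(\psi)=\|\psi\|_\xi^2+\sum_{i,j\le n}B_{ij}(t,\xi)\la\psi,\theta_i\ra_\xi\overline{\la\psi,\theta_j\ra_\xi}.
$$
Here $\theta_i\in C_c^\infty(0,\infty)$, and the $B_{ij}$ are smooth and vanish for small and for large $|\xi|$. With $A=A_{V_0(t),\xi}$, we set $Q(\psi,\theta)=P(A\psi,\theta)+P(\psi,A\theta)$ and $Q(\psi)=Q(\psi,\psi)$.

\begin{lemma}\label{Lyap}
Let $\eta>0$.

\emph{(a)} There are $\kappa_1,c_0>0$ and a corrected energy such that, for $t\le t_1$ and $\xi\ne0$,
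$$
P\ge c_0\|\psi\|_\xi^2,\qquad|Q|\le2\kappa P,\qquad\text{where }\ \kappa(t,\xi)=\sigma(t)+\eta+\kappa_1d(\xi)+\eta|\xi|.
$$

\emph{(b)} Let $I\subset(t_0,t_1]$ be a compact interval on which $\sigma>\eta$. There are $c_0>0$ and a corrected energy such that $Q\le2(\sigma-\eta)P-c_0\|\psi\|_\alpha^2$ for $t\in I$ and $\xi=\alpha$. This energy is negative on the unstable eigenfunction.
\end{lemma}

\begin{proof}
(a) By \eqref{Hardy}, $B=0$ works for small and for large $|\xi|$. On the remaining compact set, the spectral abscissa of $A$ is upper semicontinuous, and it is at most $\sigma(t)$ when $d(\xi)=0$. It is therefore less than $\kappa$ if $\kappa_1$ is large.

Fix $(t,\xi)$, and choose $\kappa'$ strictly between the spectral abscissa and $\kappa$. The spectrum is symmetric, so we may define
$$
P_0(\psi)=\kappa'\int_\R e^{-2\kappa'|\tau|}\|e^{\tau A}\psi\|_\xi^2\,d\tau.
$$
This form is coercive, and $|Q_0|\le2\kappa'P_0$. It differs from $\|\psi\|_\xi^2$ by a compact form, because $e^{\tau A}$ is a compact perturbation of a unitary operator. We approximate this compact form in norm by one of finite rank, built on test functions. The required inequalities, with a strict margin, are open in $(B,t,\xi)$ and convex in $B$. A partition of unity concludes the proof.

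(b) Fix $t$ and let $\kappa=\sigma-\eta$. Write the spectral decomposition $\psi=k\varphi+\psi_s$, where $\varphi$ is the unstable eigenfunction, and set
$$
P_0(\psi)=2\kappa\int_0^\infty e^{-2\kappa\tau}\|e^{\tau A}\psi_s\|^2_\alpha\,d\tau-|k|^2.
$$
Then $Q_0=2\kappa P_0-2\kappa\|\psi_s\|_\alpha^2-2\eta|k|^2$. We approximate and patch as in (a). Finally $Q(\varphi)=2\sigma P(\varphi)$, which forces $P(\varphi)<0$.
\end{proof}

\subsection{The model problem}

In the rest of this section $\xi=\alpha$, and we drop this index. We study
\beq\label{model}
\mathcal L\psi:=\pa_t\Delta\psi+i\alpha(\gamma Y+RV)\Delta\psi-i\alpha RV''\psi-\Delta^2\psi=0,\qquad\psi=\psi'=0\ \text{ at }Y=0.
\eeq
The term containing $\gamma Y$ is skew-symmetric up to a bounded operator. The problem is well posed in $H$, and we call $S(t,t')$ its propagator. Solutions satisfy
\beq\label{en}
\frac d{dt}\|\psi\|^2+2\|\Delta\psi\|_{L^2}^2=2R\Re\la A_V\psi,\psi\ra+O(\|\psi\|^2),\qquad
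\frac d{dt}\la\psi,\theta\ra=R\la A_V\psi,\theta\ra+O(\|\psi\|),
\eeq
for each fixed $\theta\in C_c^\infty(0,\infty)$.

\begin{lemma}\label{bounds}
Let $\eta>0$ and $t^\flat\in(t_0,t_1)$. If $\eta_0$ is small and $R$ is large, then for $0\le t'\le t\le t_1$,
\beq\label{updown}
\|S(t,t')\|\le e^{R(\Sigma(t)-\Sigma(t')+\eta)},\qquad\|S(t_1,t^\flat)\|> e^{R(\Sigma_1-\Sigma(t^\flat)-\eta)}.
\eeq
Assume moreover that $\psi(0)$ vanishes near $Y=0$ and that $\|(1+Y)\psi(0)\|_{H^3}\le1$. Then $\mathcal N=\|\psi\|+\|\pa_t\psi\|+\|Y\psi\|$ satisfies
\beq\label{reg}
\mathcal N(t)^2+\int_0^te^{2R(\Sigma(t)-\Sigma(t'))}\|\Delta\psi\|_{L^2}^2\,dt'\le e^{2R(\Sigma(t)+\eta)}.
\eeq
\end{lemma}

\begin{proof}
By \eqref{en}, any corrected energy satisfies
$$
\frac d{dt}P(\psi)+2\|\Delta\psi\|_{L^2}^2\le RQ(\psi)+(C_P\eta_0R+C)\|\psi\|^2,
$$
where $C_P$ depends only on $P$. We apply Lemma \ref{Lyap} with a parameter much smaller than $\eta$. Part (a) gives the upper bound. With part (b), and a datum at time $t^\flat$ on which $P<0$, the quantity $-P(\psi)$ grows at the stated rate. This gives the lower bound.

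The same upper estimate holds with a source in $L^2_tH^{-2}$. We have
\begin{align*}
\mathcal L\pa_t\psi&=-i\alpha R(\pa_tV\Delta\psi-\pa_tV''\psi),\\
\mathcal L(Y\psi)&=2\pa_t\psi'+2i\alpha(\gamma Y+RV)\psi'-4\Delta\psi'.
\end{align*}
In $H^{-2}$, the first source is $O(R\|\psi\|)$, by Hardy's inequality. The second is $O(\|\pa_t\psi\|+\|Y\psi\|+R\|\psi\|+\|\Delta\psi\|_{L^2})$. Also $\|\pa_t\psi(0)\|\lesssim1$. Estimating $\psi$, $\pa_t\psi$ and $Y\psi$ in turn, we obtain \eqref{reg}. Powers of $R$ are absorbed in $e^{\eta R}$.
\end{proof}

The next lemma says that a solution which has been growing is close, in a weak sense, to the unstable mode.

\begin{lemma}\label{limit}
Let $t_R\to\bar t\in(0,t_1]$ and $\kappa>0$. Assume that the spectrum of $A=A_{V(\bar t)}$ consists of a simple eigenvalue $\lambda$, with eigenfunction $\varphi$, and of a part contained in $\{\Re z<\kappa\}$. Let $\psi_R$ solve \eqref{model}, with $\|\psi_R(t_R)\|=1$ and
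$$
\|\psi_R(t_R+\tau/R)\|\le e^{\kappa\tau}+o(1)
$$
locally uniformly for $\tau\le0$. Then, along a subsequence, $\psi_R(t_R+\tau/R)\rightharpoonup ke^{\lambda\tau}\varphi$ for all $\tau$, with $k\ne0$. The same holds for the adjoint problem, with time reversed.
\end{lemma}

\begin{proof}
By \eqref{en}, the sequence is bounded and weakly equicontinuous on bounded intervals of $\tau$. Any limit has the form $e^{\tau A}\psi_\infty$, and its norm is at most $e^{\kappa\tau}$ for $\tau\le0$. Letting $\tau\to-\infty$, we see that $\psi_\infty$ has no component on the rest of the spectrum. So $\psi_\infty=k\varphi$.

If $k=0$, then $\Re\la A_V\psi_R,\psi_R\ra\to0$, since this form is compact. The energy identity on $-1\le\tau\le0$ then gives $1\le e^{-2\kappa}$, which is false. The adjoint problem satisfies the analogue of \eqref{en}, and the proof is the same.
\end{proof}

\subsection{Excitation of the unstable mode}

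The following proposition replaces the external force. It shows that smooth data at $t=0$ capture almost all of the possible growth.

\begin{proposition}\label{recept}
Let $s\in\mathbb N$ and $0<\delta<\Sigma_1$. There exist $\eta_0,\gamma_0>0$ such that, if $\gamma\ge\gamma_0$ and $R$ is large, there is a smooth $\psi_0$, vanishing near $Y=0$, with
$$
\|(1+Y)\psi_0\|_{H^{s+3}}=1,\qquad\|S(t_1,0)\psi_0\|\ge e^{R(\Sigma_1-\delta)}.
$$
\end{proposition}

\begin{proof}
It suffices to find $\psi_0$ along a subsequence of any given sequence $R\to\infty$.

\emph{Step 1: the adjoint solution.} Using \eqref{zeta}, choose $0<\ell<t_1-t_0$ such that $\ell^2<\min(\delta/4,\zeta_*^2/200)$, and such that $|\alpha(\Re c-g_0)-\zeta_*|<\zeta_*/10$ on $(t_0,t_0+\ell]$. Let $q(t)=-(t-t_0-\ell)^2$. The function $q-\Sigma$ has a positive derivative on $[0,t_0]$ and a negative one on $[t_0+\ell,t_1]$. So its maximum, which is at least $-\ell^2$, is attained only in $(t_0,t_0+\ell)$. Let $t^\flat$ be a point of maximum, and let $\eta\ll\ell^2$.

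By \eqref{updown} there is a unit vector $\theta_1$ such that $\theta(t)=S(t_1,t)^*\theta_1$ satisfies $\|\theta(t^\flat)\|\ge e^{R(\Sigma_1-\Sigma(t^\flat)-\eta)}$. Let $t_R$ maximize $\|\theta(t)\|e^{Rq(t)}$ on $[0,t_1]$, and let $\mathcal M$ be the maximum. Then
\beq\label{M}
\mathcal M\ge e^{R(\Sigma_1-\ell^2-\eta)}.
\eeq
By the upper bound in \eqref{updown}, if $\eta$ is small, $t_R$ stays in a fixed compact interval $I\subset(t_0,t_0+\ell)$. We may assume that $t_R\to\bar t$, and we set $\kappa=q'(\bar t)>0$.

If $\eta_0$ is small, the spectral assumption of Lemma \ref{limit} holds, whatever $\bar t\in I$ is. The eigenvalue $\lambda=-i\alpha c$ of $A_{V(\bar t)}$ then satisfies
$$
|\zeta_0-\zeta_*|\le\zeta_*/8,\qquad\text{where }\ \zeta_0=\alpha(\Re c-g(\bar t)).
$$
By the choice of $t_R$, we have $\|\theta(t_R+\tau/R)\|\le\|\theta(t_R)\|e^{-q'(t_R)\tau+\tau^2/R}$ for both signs of $\tau$. Lemma \ref{limit} gives
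\beq\label{adj}
\theta(t_R+\tau/R)/\|\theta(t_R)\|\rightharpoonup ke^{-\bar\lambda\tau}\theta^*,\qquad k\ne0,\qquad\Re\lambda=\kappa.
\eeq

\emph{Step 2: a pulse with positive frequencies.} Let $\Gamma$ be a Schwartz function with $\int\Gamma=1$ and with spectrum in $[-\zeta_*/8,\zeta_*/8]$. Set
$$
F(t)=e^{Rq(t)}\,\Gamma(R(t-t_R))\,e^{-i\zeta_0R(t-t_R)}=\int\hat F(\zeta)e^{-i\zeta Rt}d\zeta.
$$
Since $e^{Rq}$ is a Gaussian,
$$
|\hat F(\zeta)|\lesssim R^{1/2}\exp\big(-R\operatorname{dist}(\zeta,[\tfrac34\zeta_*,\tfrac54\zeta_*])^2/4\big).
$$
Let $\tilde F$ be the part of the integral over $[\zeta_*/2,3\zeta_*/2]$. Then
\beq\label{trunc}
\|F-\tilde F\|_{C^1}\lesssim R^2e^{-R\zeta_*^2/64}.
\eeq

\emph{Step 3: the outer vorticity.} Let $\chi_0\ge0$ be a nonzero test function supported in $|Y|\le1/(2\alpha\gamma)$. We solve on the whole line
$$
\pa_t\omega+i\alpha(\gamma Y+Rg(t))\omega=\Delta\omega,\qquad
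\omega(0,Y)=\int_{\zeta_*/2}^{3\zeta_*/2}\hat F(\zeta)e^{R\zeta/\gamma}\chi_0\Big(Y-\frac{R\zeta}{\alpha\gamma}\Big)d\zeta.
$$
The datum is supported where $Y$ is comparable to $R$. The kernel of this equation is an explicit Gaussian. Hence $\omega$ and its derivatives are $O(R^Ce^{3\zeta_*R/2\gamma})$, with Gaussian decay away from that support. Testing the equation at time $t'$ against $e^{-\alpha(1+i\gamma(t-t'))Y}$, we find
\beq\label{J}
J(t):=\int_\R e^{-\alpha Y}\omega\,dY=n(t)\,e^{-i\alpha R\int_0^tg}\,\tilde F(t),
\eeq
where
$$
n(t)=e^{i\alpha^2\gamma t^2-\alpha^2\gamma^2t^3/3}\int e^{-\alpha(1+i\gamma t)Y}\chi_0\,dY.
$$
The function $n$ does not depend on $R$, and it does not vanish on $[0,2]$.

The decaying stream function of $\omega$ on the line is
$$
\psi^o=-\frac{J}{2\alpha}e^{\alpha Y}+\psi^\sharp,\qquad\psi^\sharp=\frac1\alpha\int_{-\infty}^Y\sinh\alpha(Y-Y')\,\omega(Y')\,dY'.
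$$
Let $\psi^a=(1-\chi(Y))\psi^o$ and $\Theta=-(1-\chi(Y))e^{\alpha Y}/2\alpha$. We have $\mathcal L\psi^\sharp=i\alpha R((V-g)\omega-V''\psi^\sharp)$. For $Y$ less than a small multiple of $R$, the function $\psi^\sharp$ and its derivatives are $O(e^{-c_0R^2})$. For larger $Y$ we use the Gaussian decay of $V-g$ and $V''$. Thus, up to an error $O(e^{-c_0R^2})$ in $L^2$,
$$
\mathcal L\psi^a=\mathcal L(J\Theta)=J'\Delta\Theta+i\alpha RJ(V\Delta\Theta-V''\Theta)+J(i\alpha\gamma Y\Delta\Theta-\Delta^2\Theta).
$$
Note that $\Delta\Theta$ has compact support.

\emph{Step 4: the response.} Duhamel's formula gives
$$
\la S(t_1,0)\psi^a(0)-\psi^a(t_1),\theta_1\ra=\int_0^{t_1}\!\!\int_0^\infty\mathcal L\psi^a\,\bar\theta\,dY\,dt.
$$
By \eqref{updown}, \eqref{M} and \eqref{trunc}, we may replace $\tilde F$ by $F$ in \eqref{J}, at the cost of an error $o(\mathcal M)$. We then set $t=t_R+\tau/R$. Up to a constant factor of modulus one, $e^{-Rq(t_R)}J$ converges locally in $C^1_\tau$ to $n(\bar t)\Gamma(\tau)e^{\lambda\tau}$. Here we used $\lambda=\kappa-i\zeta_0-i\alpha g(\bar t)$.

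The integrand in $\tau$ is $O(\mathcal M(|\Gamma|+|\Gamma'|))$. By \eqref{adj} and dominated convergence, the modulus of the integral, divided by $\mathcal M$, tends to $\alpha|k\,n(\bar t)|$ times
$$
\Big|\int_0^\infty\big((V-c)\Delta\Theta-V''\Theta\big)\frac{\varphi}{V-c}\,dY\Big|
=\Big|\int_0^\infty(\varphi\Delta\Theta-\Theta\Delta\varphi)\,dY\Big|
=\lim_{Y\to\infty}e^{\alpha Y}|\varphi|\ne0.
$$
Finally, $\|\psi^a(t_1)\|$ and $\|(1+Y)\psi^a(0)\|_{H^{s+3}}$ are at most $e^{2\zeta_*R/\gamma}$. This is at most $e^{\delta R/4}$ if $\gamma\ge\gamma_0:=8\zeta_*/\delta$. By \eqref{M}, we may take for $\psi_0$ the normalization of $\psi^a(0)$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{nonlin}

We may assume that $s$ is an integer. We set
$$
M=2(s+2)/\Sigma_1,\qquad R=M|\log h|,\qquad L=h^{-1/2}.
$$
This fixes $\eps=Rh/T$, which is of order $\nu^{1/2}|\log\nu|$. Any positive power of $h$ is smaller than any negative power of $R$.

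The parameters are chosen in the following order. First $\delta$ is small, depending on $M$. Then $\eta_0$ is small, and $T$ is large, with $v^\sharp$ given by Lemma \ref{design}. Then come $c_*$ and $a$ below, and finally $\nu$. The symbol $O(\delta)$ stands for a quantity bounded by $C\delta$, where $C$ depends only on $\alpha$.

For vector fields we use the normalized norm $\|w\|^2=L^{-1}\iint|w|^2dXdY$. We write $\|\cdot\|_{-1}$ for the norm dual to $\|w\|+\|\nabla w\|$ on admissible fields.

\subsection{Weighted estimates}

Given $t_*\le t_1$, we define for $0\le t\le t_*$ and $\xi\in h\Z$ the Fourier multipliers
$$
m=(1+Ld(\xi)+|\xi|)^2\,e^{L(2-t)d(\xi)+2\delta R(t_*-t)|\xi|},\qquad
\bar m=(1+L|\xi|)^2e^{L(4-t)|\xi|}.
$$
We have $m\lesssim\bar m$. Both weights change by a factor $1+O(h^{1/2})$ when $\xi$ changes by $h$. The weighted estimates below are a priori estimates. They hold unchanged for the equations truncated to $|\xi|\le n$, with $n$ large, and they pass to the limit.

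\begin{lemma}\label{bil}
For admissible fields $u$ and $w$,
$$
\|\la\pa_X\ra^{-1/2}m(u\cdot\nabla w)\|\lesssim\|mu\|\,\|\nabla mw\|+\|\nabla mu\|\,\|mw\|.
$$
The same estimate holds with $\bar m$.
\end{lemma}

\begin{proof}
Let $u$ and $w$ be single modes, of frequencies $\xi'$ and $\xi''$, and let $\xi=\xi'+\xi''$. Write $|\cdot|_p$ for the norm of $L^p_Y$. Incompressibility gives $|u_2|_\infty\lesssim|\xi'|^{1/2}|u|_2$. Also $|u_1|_\infty^2\lesssim|u|_2|\nabla u|_2$, and $|\xi''w|_2^2\le|\xi''|\,|w|_2|\nabla w|_2$. Hence
$$
|u\cdot\nabla w|_2\lesssim(|\xi'|+|\xi''|)^{1/2}\big(|u|_2|\nabla w|_2+|\nabla u|_2|w|_2\big).
$$
Let $\rho=1+Ld+|\xi|$, and let $\rho_-=\min(\rho(\xi'),\rho(\xi''))$. As $d$ and $\rho$ are subadditive, $m(\xi)\le4\rho_-^{-2}m(\xi')m(\xi'')$. Moreover $|\xi'|+|\xi''|\lesssim\la\xi\ra\rho_-$. We conclude with Young's inequality, since $\sum_{h\Z}\rho^{-3}\lesssim(hL)^{-1}$ and $\|w\|^2=2\pi(hL)^{-1}\sum|w_\xi|_2^2$. For $\bar m$ we take $\rho=1+L|\xi|$.
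\end{proof}

Let $\bar v$ be the exact solution of \eqref{NSr} with datum $U(0)$. We first show that it stays close to $U$.

\begin{lemma}\label{base}
The difference $\bar w=\bar v-U$ satisfies
$\sup_{t\le t_*}\|\bar m\bar w\|^2+\int_0^{t_*}\|\nabla\bar m\bar w\|^2\lesssim R^4h^{1/2}$.
\end{lemma}

\begin{proof}
Let $w=\bar m\bar w$. Commuting $\bar m$ with $U$ costs $Rh^{1/2}\|w\|(\|w\|+\|\nabla w\|)$ in the energy estimate. The transport terms then cancel. In $w\cdot\nabla U$, the only term which is not $O(hR)$ is $w_2\pa_YU_1$. Hardy's inequality gives $|w_{2,\xi}/\operatorname{dist}|_2\lesssim|\xi||w_\xi|_2$. By \eqref{Ubdr}, this term therefore contributes at most $CR\||\pa_X|^{1/2}w\|^2+C\|w\|^2$. It is absorbed by the damping $2L\||\pa_X|^{1/2}w\|^2$ which comes from $\pa_t\bar m$.

The error $f_U$ has frequencies at most $2h$, so $\|\bar mf_U\|\lesssim R^2h^{1/4}$. With Lemma \ref{bil} we obtain
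$$
\frac d{dt}\|w\|^2+\|\nabla w\|^2\lesssim\|w\|^2+R^4h^{1/2}+\|w\|\,\|\nabla w\|(\|w\|+\|\nabla w\|).
$$
A continuity argument concludes the proof.
\end{proof}

\begin{proposition}\label{linear}
If $\eta_0$ is small, there is a functional $E\simeq\|mr\|^2$ with the following property. Let $r$ be an admissible solution of \eqref{NSr} linearized at $U$, with force $F_1+F_2$. Then
$$
\frac{dE}{dt}+\|\nabla mr\|^2\le2R(\sigma+2\delta)E+\frac CR\|\la\pa_X\ra^{-1/2}mF_1\|^2+C\|mF_2\|_{-1}^2.
$$
\end{proposition}

\begin{proof}
Let $P$ be given by Lemma \ref{Lyap}(a) with $\eta=\delta$. Let $\psi_\xi$ be the stream functions of the modes of $mr$, extended by zero. We set $E=2\pi(hL)^{-1}\sum_\xi P_{t,\xi}(\psi_\xi)$, where for $\xi=0$ the summand is the squared $L^2$ norm of the velocity. We omit the normalizing factor below.

We differentiate the main part of $E$ by the energy identity. We differentiate the finite rank part by testing the equation against the fields $\nabla^\perp(e^{i\xi X}\theta_i)$, and we put all derivatives on these fields. The viscosity gives $-2\|\nabla mr\|^2+O(E)$. The Couette flow and $\pa_tB$ give $O(E)$. Commuting $m$ with $U$ costs $Rh^{1/2}\|mr\|(\|mr\|+\|\nabla mr\|)$.

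The energy identity involves only $\nabla U$. The finite rank part involves only the values of $U$ for bounded $Y$. By \eqref{d1} and \eqref{d2}, we may thus replace $U$ by $R\cos(hX)V_0e_1$, at the cost of $C_P\eta_0RE+o(E)$. This shear couples $\xi$ to $\xi\pm h$. After a shift of the index, its contribution is
$$
R\sum_\xi\Re Q_{t,\xi}(\psi_\xi,\psi_{\xi+h})+O(hR)E.
$$
The bound $|Q|\le2\kappa P$ implies $|\Re Q(\psi,\theta)|\le\kappa(P(\psi)+P(\theta))$. For small $|\xi|$, where $B=0$, we use instead Hardy's inequality, which gives $|Q(\psi,\theta)|\lesssim|\xi||\psi'|_2|\theta'|_2$. So the contribution of the shear is at most
$$
2R(1+O(h))\sum_\xi\kappa(t,\xi)P_{t,\xi}(\psi_\xi).
$$
On the other hand, $\pa_tm$ contributes $-2\sum_\xi(Ld(\xi)+2\delta R|\xi|)P_{t,\xi}(\psi_\xi)$. As $L\gg\kappa_1R$, the sum of these two terms is at most
$$
2R(\sigma+\tfrac54\delta)E-\delta R\sum_\xi|\xi|P_{t,\xi}(\psi_\xi).
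$$
Finally, the forces contribute at most
$$
C\|\la\pa_X\ra^{-1/2}mF_1\|\,\|\la\pa_X\ra^{1/2}mr\|+C\|mF_2\|_{-1}(\|mr\|+\|\nabla mr\|).
$$
We conclude with Young's inequality.
\end{proof}

\subsection{Nonlinear growth of a wave packet}

Let $\psi(t)=S(t,0)\psi_0$, where $\psi_0$ is given by Proposition \ref{recept}. We use Lemma \ref{bounds} with $\eta=\delta$. Let $t_*\in[0,t_1]$ maximize $\|\psi(t)\|e^{-R\Phi(t)}$, where
$$
\Phi(t)=\tfrac23\Sigma(t)+2(1+\alpha)\delta t.
$$
We compare the values at $t_*$ and $t_1$, and use \eqref{updown}. This gives
\beq\label{tstar}
\Sigma(t_*)\ge\Sigma_1-O(\delta),\qquad\|\psi(t_*)\|\ge e^{R(\Sigma_1-O(\delta))}.
\eeq
For small $\delta$, the time $t_*$ therefore lies in $[(t_0+t_1)/2,t_1]$. Let $2\sigma_*$ be the minimum of $\sigma$ on this interval. If $\eta_0$ is small, $A=A_{V(t_*),\alpha}$ has a simple eigenvalue $\lambda=-i\alpha c$ with $\Re\lambda\ge\sigma_*$, and the rest of its spectrum lies in $\{\Re z\le\sigma_*/4\}$. Let $\varphi$ and $\theta^*$ be the normalized direct and adjoint eigenfunctions. Lemma \ref{limit}, with $\kappa=\Phi'(\bar t)$, shows that
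\beq\label{comp}
|\la\psi(t_*),\theta^*\ra_\alpha|\ge c_0\|\psi(t_*)\|,
\eeq
where $c_0>0$ does not depend on $\nu$.

Let $\chi_1\ge0$ be a nonzero test function supported in $(-1,1)$, and let
$$
e_L(X)=hL\sum_{\xi\in h\Z}\chi_1(L(\xi-\alpha))e^{i\xi X}.
$$
By Poisson's formula, for every $N$ and for $|X|\le\pi/h$,
$$
|e_L|+L|(\pa_X-i\alpha)e_L|\lesssim(1+|X|/L)^{-N},\qquad L^{-1}\int|e_L|^2dX\simeq1.
$$
For a small constant $c_*$ we define
$$
w_a=2\Re\nabla^\perp\big(z\,e_L(X)\chi(hY)\psi(t,Y)\big),\qquad z=c_*R^{1/2}/\|\psi(t_*)\|.
$$
Let $v$ be the solution of \eqref{NSr} with datum $U(0)+w_a(0)$. This datum is smooth and compactly supported. By \eqref{tstar}, $z\le e^{-R\Sigma_1/2}=h^{s+2}$. Hence, in the original variables, $w_a(0)$ is $O(h)$ in $H^s$, and $\|v_0\|_{H^s}\lesssim\eps$, as required.

\begin{lemma}\label{growth}
If $\delta$ and $c_*$ are small, then $\|(v-U-w_a)(t_*)\|\lesssim c_*^2R^{1/2}+h^{1/10}$, uniformly in $c_*$.
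\end{lemma}

\begin{proof}
Let
$$
\Lambda(t)=c_*R^{1/2}\exp\Big(-R\int_t^{t_*}(\tfrac23\sigma+2\delta)\Big).
$$
On the spectrum of $w_a$ we have $m\simeq e^{2\alpha\delta R(t_*-t)}$. The choice of $t_*$ gives $\|mw_a(t)\|\lesssim\Lambda(t)$. By \eqref{en}, the integral of $\|\nabla mw_a\|^2$ over $[t,t+1/R]\cap[0,t_*]$ is $O(\Lambda(t)^2)$.

Let $f_a$ be the error made by $w_a$ in the equation linearized at $U$. It has three sources.
\begin{itemize}
\item The frequencies of $w_a$ differ from $\pm\alpha$ by $O(1/L)$.
\item The derivatives of $\chi(hY)$ are $O(h)$.
\item The difference $U-RVe_1$ enters in divergence form. It is bounded by \eqref{d2}, and $|X|$ is of order $L$ on the packet.
\end{itemize}
In the weak form of \eqref{model}, all these errors are controlled by $\mathcal N$ and $\|\Delta\psi\|_{L^2}$. We obtain
$$
\|mf_a\|_{-1}\lesssim z\,h^{1/2}e^{O(\delta)R}\big(\mathcal N(t)+\|\Delta\psi\|_{L^2}\big).
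$$

Let $w=v-\bar v$ and $r=w-w_a$. Then $r(0)=0$, and Proposition \ref{linear} applies to $r$, with $F_2=-f_a$ and
$$
F_1=-w\cdot\nabla w-\bar w\cdot\nabla w-w\cdot\nabla\bar w.
$$
By Lemma \ref{bil}, the contribution of $F_1$ is at most
$$
\frac CR\Big[(\|mw\|^2+\|m\bar w\|^2)\|\nabla mw\|^2+\|mw\|^2\|\nabla m\bar w\|^2\Big].
$$
We argue as long as $\|mr\|\le\Lambda$. Then $R^{-1}\|mw\|^2\lesssim c_*^2$, so the terms containing $\|\nabla mr\|^2$ are absorbed. By Lemma \ref{base}, the term $E\|\nabla m\bar w\|^2$ only adds a bounded factor in Gronwall's inequality.

The main remaining source is $R^{-1}\Lambda^2\|\nabla mw_a\|^2$. The growth rate of $\Lambda^4$ exceeds $2R(\sigma+2\delta)$ by at least $4\delta R$. Summing over intervals of length $1/R$, we see that this source contributes $O(R^{-1}\Lambda^4)$. The other sources are estimated with \eqref{reg} and Lemma \ref{base}. We find
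$$
E(t)\lesssim R^{-1}\Lambda(t)^4+h^{1/2}z^2e^{2R(\Sigma(t)+O(\delta))}\lesssim\big(c_*^2+h^{1/2}e^{O(\delta)R}\big)\Lambda(t)^2,
$$
where the last step uses \eqref{tstar}. We choose $\delta$ so small that $e^{O(\delta)R}\le h^{-1/4}$. For small $c_*$ the bound $\|mr\|\le\Lambda$ is then improved, so it holds up to $t_*$. As $m\ge1$ and $v-U-w_a=r+\bar w$, the lemma follows.
\end{proof}

\subsection{Creation of a large vorticity}

Let $0<a\le1/4$, and suppose that
\beq\label{tame}
|\nabla\times v|\le R^{1+a}\qquad\text{for }0\le t\le2.
\eeq
We derive a contradiction when $a$ is small. Let
$$
\mu=1/R,\qquad\tau=R(t-t_*),\qquad u=\mu(v-U),\qquad\mathcal U=\mu(U+\gamma Ye_1).
$$
Then
\beq\label{ueq}
\pa_\tau u+\mathcal U\cdot\nabla u+u\cdot\nabla\mathcal U+u\cdot\nabla u+\nabla p=\mu\Delta u-\mu^2f_U.
\eeq
Let $\psi_u$ be the stream function of $u$ which vanishes at $Y=0$, and let $\omega=\Delta\psi_u$. By \eqref{tame}, $|\omega|\le K:=2\mu^{-a}$.

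We work on $0\le\tau\le\log R$, and $V$ now stands for $V(t_*,\cdot)$. We have $|\nabla\mathcal U|\lesssim1$ and
\beq\label{frz}
|\mathcal U-Ve_1|\lesssim\mu(\tau+Y)+h(1+|X|+Y).
\eeq
The energy inequality gives $\|u(\tau)\|\lesssim\mu^{1/2}e^{C\tau}$. We follow the projection
$$
\Psi(\tau,Y)=L^{-1}\int\psi_u\,\bar e_L\,dX\in H.
$$
By Lemma \ref{growth} and \eqref{comp}, $|\la\Psi(0),\theta^*\ra_\alpha|\gtrsim(c_*-Cc_*^2)\mu^{1/2}$. We now fix $c_*$ so small that this is $\gtrsim\mu^{1/2}$.

\emph{Step 1: the growth continues.} Let $\mathcal Z$ be the space of functions $\theta$ such that $\theta(0)=0$ and $e^{\alpha Y/2}\theta^{(j)}$ is bounded for $j\le3$. The operator $A^*\theta=i\alpha(V\theta-\Delta_\alpha^{-1}(V''\theta))$ is bounded on $\mathcal Z$.

For $\theta$ in the unit ball of $\mathcal Z$, let $I_\theta$ be the normalized product of $u$ with $\nabla^\perp(e_L\chi(hY)\theta)$. Then $I_\theta=\la\Psi,\theta\ra_\alpha+O(h^{1/5})$. We test \eqref{ueq} against this field. It is tangent to the wall, so the pressure drops out. The viscosity leaves a wall term, which is $O(\mu K)$. By \eqref{frz},
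$$
\pa_\tau I_\theta=\la A\Psi,\theta\ra_\alpha+O\big(\mu(1+\tau)\|u\|+\|u\|^2+\mu K\big).
$$
We apply this at time $\tau'$ to $e^{(\tau-\tau')A^*}\theta$, and integrate in $\tau'$. For some constant $C_2\ge 2C+1$ we obtain
\beq\label{duh}
\la\Psi(\tau),\theta\ra_\alpha=\la e^{\tau A}\Psi(0),\theta\ra_\alpha+O(\mu Ke^{C_2\tau}).
\eeq
Moreover $e^{\tau A}\Psi(0)=ke^{\lambda\tau}\varphi+O(\mu^{1/2}e^{\sigma_*\tau/2})$ in $H$, with $|k|\gtrsim\mu^{1/2}$.

We apply \eqref{duh} to the functional
$$
\Pi(\Psi)=\int_0^\infty V'e^{-\alpha Y}\Psi\,dY=-\la\Psi,\Delta_\alpha^{-1}(V'e^{-\alpha Y})\ra_\alpha,
$$
which represents the pressure at the wall. Since $V(0)=0$, an integration by parts gives
\beq\label{Pi}
\int_0^\infty(V\Delta_\alpha\Psi-V''\Psi)e^{-\alpha Y}dY=-2\alpha\Pi(\Psi).
\eeq
With \eqref{Rayeq}, this yields $\Pi(\varphi)=c\varphi'(0)/2\alpha$. By compactness in $t_*$, this number is bounded away from $0$. Let $\tau_1=a_1\log R$, where $a_1=1/(8C_2)$. For $\tau\le\tau_1+1$, the error in \eqref{duh} is $O(\mu^{5/8})$. Therefore
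\beq\label{low}
\Big|\int_{\tau_1}^{\tau_1+1}\Pi(\Psi)\,d\tau\Big|\gtrsim\mu^{1/2-\sigma_*a_1}.
\eeq

\emph{Step 2: a bounded vorticity cannot balance this pressure.} Let $\tau\le\tau_1+1$, so that $\|u\|^2\lesssim\mu^{3/4}$. Let
$$
\vartheta(Y)=e^{-\alpha Y}\big(1-\chi(Y/\mu^{1/2})\big),\qquad
\mathcal J(\tau)=L^{-1}\iint\omega\,\bar e_L\,\chi(hY)\vartheta\,dX\,dY.
$$
By the no-slip condition, $\omega$ is orthogonal to harmonic functions. So the part $e^{-\alpha Y}$ of $\vartheta$ contributes only $O(h^{1/2})$, and $|\mathcal J|\lesssim K\mu^{1/2}$.

We compute $\pa_\tau\mathcal J$ from the curl of \eqref{ueq}. The test function vanishes near the walls, so there are no boundary terms. Errors which are powers of $h$ are negligible. The other terms are as follows.
\begin{itemize}
\item We have $\|(1+Y)\vartheta\|_{H^2}\lesssim\mu^{-3/4}$. By \eqref{frz}, replacing $\mathcal U$ by $Ve_1$ costs $\mu^{1/4}(1+\tau)\|u\|\lesssim\mu^{1/2}$.
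\item By \eqref{Pi}, the terms containing $V$ give $2i\alpha^2\Pi(\Psi)+O(K\mu^{1/2})$.
\item The function $\Delta_\alpha\vartheta$ is $O(\mu^{-1})$ and is supported in $Y\le\mu^{1/2}$. So the viscous term is $O(K\mu^{1/2})$.
\item The nonlinear term is $L^{-1}\iint\omega\,u\cdot\nabla(\bar e_L\chi(hY)\vartheta)$. The part $e^{-\alpha Y}$ of $\vartheta$ gives $O(\|u\|^2)$, after an integration by parts.
\end{itemize}
It remains to bound the nonlinear term in $Y\le\mu^{1/2}$. Fix $p>2$. We apply the $W^{2,p}$ estimate for $\Delta\psi_u=\omega$ on a box $\mathcal B_X$ of unit size along the wall, centered at $X$. Since $u$ vanishes on the wall, Morrey's inequality gives
$$
|u(X,Y)|\le C_pY^{1-2/p}\big(K+\|u\|_{L^2(\mathcal B_X)}\big)\qquad\text{for small }Y.
$$
We average this against $L^{-1}(1+|X|/L)^{-2}dX$. The remaining part of the nonlinear term is then $O(K^2\mu^{1/2-1/p})$.

Altogether, $\pa_\tau\mathcal J=2i\alpha^2\Pi(\Psi)+O(K^2\mu^{1/2-1/p})$. Hence
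$$
\Big|\int_{\tau_1}^{\tau_1+1}\Pi(\Psi)\,d\tau\Big|\lesssim\mu^{1/2-2a-1/p}.
$$
This contradicts \eqref{low} for small $\nu$, as soon as $2a+1/p<\sigma_*a_1$.

So \eqref{tame} fails. In the original variables, the vorticity of $v$ exceeds $R^{1+a}/T\ge|\log\nu|^{1+a/2}$ at some time $t\le2T$. Theorem \ref{th2} follows, with $T_0=2T$ and with $a/2$ in place of $a$.

\section{Proof of Theorem \ref{th3}}

We return to the original variables. Let $\eps=\|v_0\|_{H^{10}}$, $\ell=|\log\nu|$ and $R=\eps\nu^{-1/2}\le c_1\ell$. Let $U$ be the approximate solution of Section \ref{app}, with $v^\sharp=v_0/\eps$. In this section, constants which depend on $T$ are written $C_T$.

We first bound the shear in the layers uniformly in time. We integrate by parts once in \eqref{slip}. For $\pa_tg$ we integrate by parts twice, using that $yN_k$ vanishes at both walls. For $j\le3$ this gives
$$
|\pa_x^jg|\le C\la t\ra^{-1},\qquad|\pa_x^j\pa_tg|\le C\la t\ra^{-2}.
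$$
Let $k(r)=(\pi r)^{-1/2}e^{-Y^2/4r}$, so that $|k'(r)|\le Cr^{-3/2}$. By \eqref{kern},
$$
-\pa_Yb=g(t)k(t)+\int_0^t\pa_tg(t')\big(k(t-t')-k(t)\big)dt'.
$$
We split the integral at $t/2$ and obtain $|\pa_x^j\pa_Yb|\le C\la t\ra^{-3/2}\log(2+t)$. The upper layer is treated in the same way. The vorticity of $u^E$ is transported, so $u^E$ is bounded uniformly in time. Therefore
\beq\label{UT}
\|U\|_{L^\infty}\le C\eps+C_T\eps\nu^{1/2},\qquad
\sum_{j\le3}\|\pa_x^j\nabla U\|_{L^\infty}\le CR\la t\ra^{-5/4}+C_T\eps.
\eeq

The remainder $r=v-U$ vanishes at $t=0$ and satisfies
$$
\pa_tr-\nu\Delta r+\nabla p=F:=-f_U-y\pa_xr-r_2e_1-U\cdot\nabla r-r\cdot\nabla U-r\cdot\nabla r.
$$
Let $\|r\|_*^2=\sum_{j\le3}\ell^{-2j}\|\pa_x^jr\|_{L^2}^2$. In the energy estimate for this norm, the commutators with $U\cdot\nabla$ are bounded by
$$
C_T\eps\ell^{-1}\|\nabla r\|_*\|r\|_*\le\nu\|\nabla r\|_*^2+C_T\|r\|_*^2.
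$$
Hence
$$
\frac d{dt}\|r\|_*^2+\nu\|\nabla r\|_*^2\le\big(C_T+CR\la t\ra^{-5/4}\big)\|r\|_*^2+2\|f_U+r\cdot\nabla r\|_*\|r\|_*.
$$
Let $\mathcal E=\sup_t\|r\|_{H^3_xL^2_y}+\nu^{1/2}\|\nabla r\|_{L^2_tH^3_xL^2_y}$. In the norm of $H_x^3L^2_y$ we have $\|r\cdot\nabla r\|\le C\|r\|^{1/2}\|\nabla r\|^{3/2}$. By \eqref{Ubd} and Gronwall's inequality,
$$
\mathcal E\le C_T\,\ell^3\,\nu^{-Cc_1}\big(R\nu\ell+\nu^{-3/4}\mathcal E^2\big).
$$
We choose $c_1$ such that $Cc_1\le1/100$. A continuity argument then gives $\mathcal E\le R\nu^{0.98}$ for small $\nu$.

It remains to obtain pointwise bounds. Let $\mathcal A$ be the Stokes operator. It commutes with $\pa_x$, and $D(\mathcal A^{4/5})\subset H^{8/5}$. Let $\mathcal Y=\sup_t\|\mathcal A^{4/5}r\|_{H_x^2L^2_y}$. Duhamel's formula gives
$$
\mathcal Y\le C_T\,\nu^{-4/5}\sup_t\|F\|_{H^2_xL^2_y}.
$$
As long as $\mathcal Y\le R$, interpolation yields
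$$
\|\nabla r\|_{H^2_xL^2_y}\le C\mathcal E^{3/8}\mathcal Y^{5/8}\le CR\nu^{0.36},\qquad
\|r\|_{H^2_xL^\infty_y}\le C\mathcal E^{11/16}\mathcal Y^{5/16}\le CR\nu^{0.67}.
$$
The largest term in $F$ is then $U\cdot\nabla r$, and $\|F\|_{H_x^2L_y^2}\le R\nu^{0.85}$. Thus $\mathcal Y\le C_TR\nu^{0.05}$, which closes the continuity argument on $[0,T]$.

By Sobolev embedding, $\|\nabla r\|_{L^\infty}\le C\mathcal Y\le R$. Also $\|r\|_{L^\infty}\le CR\nu^{0.67}\le\eps$. Together with \eqref{UT}, this proves Theorem \ref{th3}.

\begin{thebibliography}{99}

\bibitem{BG} D. Bian and E. Grenier, \emph{Instability of shear layers and Prandtl's boundary layers}, arXiv:2401.15679.

\bibitem{BGMZ} D. Bian, E. Grenier, N. Masmoudi and W. Zhao, \emph{Boundary driven instabilities of Couette flows}, Comm. Math. Phys. 406 (2025); arXiv:2409.00307.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, \emph{Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183.

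\bibitem{Go} M. E. Goldstein, \emph{The evolution of Tollmien-Schlichting waves near a leading edge}, J. Fluid Mech. 127 (1983), 59--81.

\bibitem{G} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{GN} E. Grenier and T. T. Nguyen, \emph{$L^\infty$ instability of Prandtl layers}, Ann. PDE 5 (2019); arXiv:1803.11024.

\bibitem{HNZ} S. He, B. Niu and W. Zhao, \emph{Couette flow with Robin boundary condition (I): the viscosity-independent friction}, arXiv:2607.17468.

\bibitem{LZ} H. Li and W. Zhao, \emph{Viscosity driven instability of shear flows without boundaries}, arXiv:2410.23798.

\bibitem{LSZ} Z. Li, S. Shen and Z. Zhang, \emph{Asymptotic stability threshold of the 2-D monotone shear flow with no-slip boundary condition}, arXiv:2603.01797.

\bibitem{Lin} Z. Lin, \emph{Instability of some ideal plane flows}, SIAM J. Math. Anal. 35 (2003), 318--356.

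\bibitem{SC} M. Sammartino and R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space, I and II}, Comm. Math. Phys. 192 (1998), 433--491.

\bibitem{Sh} J. H. Shapiro, \emph{Composition operators and classical function theory}, Springer, 1993.

\bibitem{T} W. Tollmien, \emph{Ein allgemeines Kriterium der Instabilit\"at laminarer Geschwindigkeitsverteilungen}, Nachr. Ges. Wiss. G\"ottingen (1935), 79--114.

\bibitem{WZ} D. Wei and Z. Zhang, \emph{Asymptotic stability threshold of the 2D Couette flow in a finite channel}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 43 (2026), 501--540.

\end{thebibliography}

\end{document}
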